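\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
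\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title[Lyapunov exponents and synchronization]{A Lyapunov exponent criterion for
synchronization of globally coupled maps in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many clusters of globally coupled circle maps in the
thermodynamic limit. S\'elley and Tanzi proved that completely synchronized
states are stable if they lie on a uniformly attracting set along which every
cluster is uniformly contracted. We replace both conditions by the sign of one
Lyapunov exponent per cluster. Take any $C^2$ network, draw a synchronized state
from any ergodic absolutely continuous invariant measure, and spread the clusters
slightly. With probability close to one, the network converges exponentially to
a synchronized orbit if all the exponents are negative, and moves away from
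synchrony if one is positive. No hyperbolicity or invertibility is required, and
the estimates are uniform in the shape of the perturbation. The stability
statement needs no invariant measure, only Lyapunov regularity, and we show that
it fails without this hypothesis. We obtain the exact threshold for diffusive
coupling and, for expanding maps, the exact exponent of the probability of
escape. We also answer a question of S\'elley and Tanzi on convergence to a
single orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the number of units in a globally coupled system tends to infinity, its
state becomes a probability measure which evolves under a nonlinear map, the
\emph{self-consistent transfer operator}; see \cite{T} for a survey. Much of the
theory, including the recent work on strong coupling \cite{CGT1,CGT2} and on
mean-field Lyapunov exponents \cite{AT}, concerns states with a regular density.
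Synchronization concerns the opposite extreme, convergence to Dirac measures. It
was proved in \cite{SB,BKST} for expanding maps with a coupling strong enough to
overcome the largest expansion rate, and in \cite{ST} for networks of clusters.

\subsection{Synchronization in a network of $N$ coupled clusters}
If each of $N$ clusters is concentrated at a point, these points move according
to a map $G:\T^N\to\T^N$. An infinitesimal gap between two units of cluster $i$
is multiplied at each step by a factor $g_i(\bx)$. The criterion of S\'elley and
Tanzi \cite[Theorem 3.1]{ST} applies to a $G$-invariant set $X$ such that, for
some $n_0$ and some $\lambda<1$,
\begin{itemize}
\item[(U1)] $d(G^{n_0}\bx,X)\le\lambda\, d(\bx,X)$ on a forward invariant
neighbourhood of $X$;
\item[(U2)] $\prod_{k<n_0}|g_i(G^k\bx)|\le\lambda$ for all $\bx\in X$ and all $i$.
\end{itemize}
It states that every state with small support near $X$ converges exponentially
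to the set of synchronized states over $X$. To our knowledge this is still the
most general criterion available in the thermodynamic limit.

When $G$ is chaotic, a single periodic orbit can violate (U2) although typical
orbits contract the clusters. Linear stability analysis, as in Kaneko's work
\cite{Kan}, predicts instead that stability is decided by the \emph{split
exponents}
\[
\chi_i(m)=\int\log|g_i|\,dm ,
\]
where $m$ is the invariant measure describing typical orbits of $G$. The
prediction is not immediate, because the spread of the clusters feeds back on
their positions. A perturbed network does not follow an orbit of $G$, and it
might be steered towards atypical behaviour.

\subsection{The split exponent criterion}
We prove this prediction. We fix the shape of the perturbation, which is
arbitrary, and choose its centre at random.
\begin{itemize}
\item For every $C^2$ network and every ergodic absolutely continuous invariant
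measure, negative split exponents give stability and a positive one gives
instability, in both cases with probability close to one (Corollary
\ref{Cor:ac}). Nothing else is assumed about $G$.
\item Stability holds on every set of Lyapunov regular points with negative split
exponents, with neither an attractor nor an invariant measure (Theorem
\ref{Thm:stable}). Instability holds for a class of measures that includes
hyperbolic SRB measures (Theorem \ref{Thm:unstable}).
\item For a map $f$ with diffusive coupling of strength $\alpha$, the condition
$|1-\alpha|\max|f'|<1$ of \cite[Proposition 3.2]{ST} becomes the sharp condition
$\log|1-\alpha|+\int\log|f'|\,dm<0$ (Sect.~\ref{Sec:diffusive}).
\item The theorem of \cite{ST} covers all centres, while ours leaves out a small
set. This is unavoidable. For one cluster with expanding $G$, as soon as some
invariant measure has a positive split exponent, perturbations of width $\sigma$
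escape with a probability that scales like a power of $\sigma$. We determine the
power (Theorem \ref{Thm:exponent}).
\item One would like to drop Lyapunov regularity as well. The resulting statement
is false, even if $G$ is a $C^\infty$ diffeomorphism (Proposition
\ref{Prop:irregular}).
\end{itemize}
It is left open in \cite[Remark 3.1]{ST} whether, under (U1) and (U2), a perturbed
state converges to a single orbit in $X$. Theorem \ref{Thm:stable} gives
convergence to a single synchronized orbit for most regular centres. In general
the answer is negative (Proposition \ref{Prop:phase}).

For finitely many units, it is known from Alexander, Yorke, You and Kan
\cite{AYYK} and Ashwin, Buescu and Stewart \cite{ABS} that, under suitable
nondegeneracy conditions, negative transverse exponents of an SRB measure produce
a basin of positive volume. Converse statements under additional assumptions are
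also given in \cite{ABS}. The underlying tool is the absolute continuity of Pesin
stable manifolds \cite{PS}, which Blumenthal and Young \cite{BY} extended to
injective maps of Banach spaces. These are the closest antecedents of Theorem
\ref{Thm:stable}. Here the dynamics need not be injective, the estimates hold for
each shape, and the same method treats positive exponents. Since empirical
measures are admissible shapes, our results also hold for finite networks,
uniformly in the number of units.

The proofs use no invariant manifolds. They rest on a volume lemma in the spirit
of Bowen and Ruelle \cite{BR}, which we obtain by estimating the determinant of
the classical Lyapunov--Perron change of variables.

\subsection{Organization of the paper}
Sect.~\ref{Sec:setup} contains the model and the definitions. In
Sect.~\ref{Sec:stability} we state and prove the criterion and apply it to
diffusive coupling and to expanding maps. Sect.~\ref{Sec:limits} contains the
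counterexamples.

\section{Setup}\label{Sec:setup}

\subsection{The self-consistent transfer operator}
We use the model of \cite{ST}. Let $\T=\R/\Z$, and let $f_i:\T\to\T$ and
$h_{ij}:\T^2\to\R$, $1\le i,j\le N$, be of class $C^2$. A state is an $N$-tuple
$\bmu=(\mu_1,\dots,\mu_N)$ of Borel probability measures on $\T$. It evolves by
\[
(\mc F\bmu)_i=(F_{\bmu,i})_*\mu_i,\qquad
F_{\bmu,i}(x)=f_i\Big(x+\sum_j\int h_{ij}(x,y)\,d\mu_j(y)\Big).
\]
The completely synchronized states are
$\delta_{\bx}=(\delta_{x_1},\dots,\delta_{x_N})$, and $G$ and $g_i$ are defined by
\[
\mc F\delta_{\bx}=\delta_{G(\bx)},\qquad g_i(\bx)=(F_{\delta_{\bx},i})'(x_i).
\]
The \emph{width} $|\supp\bmu|_\infty$ is the least number such that each $\mu_i$ is
supported on an arc of that length. We write $d_W$ for the maximum over the
clusters of the $1$-Wasserstein distance.

We fix lifts of the $f_i$, hence of $G$, and denote them by the same letters.
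Subsets of $\T^N$ are identified with subsets of $[0,1)^N$. The space $\R^N$
carries the maximum norm, $K^\kappa$ is the closed $\kappa$-neighbourhood of $K$,
and $\bx_k=G^k\bx$.

\subsection{Perturbations of synchronized states}
\begin{definition}
A \emph{shape} is an $N$-tuple $\bnu$ of probability measures on $\R$ with mean
zero whose supports have diameters $\sigma_i<1/2$. We set $|\bnu|=\max_i\sigma_i$.
The state $[\by,\bnu]$ with \emph{centre} $\by$ is obtained by translating $\nu_i$
by $y_i$ and projecting to $\T$. The \emph{escape set} at level $\eta$ is
\[
\Esc_\eta(\bnu)=\big\{\by\in\T^N:\ |\supp\mc F^n[\by,\bnu]|_\infty>\eta
\text{ for some }n\ge0\big\}.
\]
\end{definition}
Every state of width less than $1/2$ is of the form $[\by,\bnu]$. To follow its
evolution we label the units by their initial displacement. For continuous
functions $\xi_i:\supp\nu_i\to\R$ put
\[
T_i(\xi)(s)=f_i\Big(\xi_i(s)+\sum_j\int h_{ij}(\xi_i(s),\xi_j(s'))\,d\nu_j(s')\Big).
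\]
Let $B_i$ be the space of continuous functions on $\supp\nu_i$ with zero
$\nu_i$-mean, with norm $\|u_i\|=\max u_i-\min u_i$, and let $B=\prod_iB_i$ carry
the maximum norm. Separating the mean from the fluctuation, we write
\[
T(\by+u)=P(\by,u)+Q(\by,u),\qquad P(\by,u)\in\R^N,\quad Q(\by,u)\in B.
\]
Starting from $\by_0=\by$ and $u_{i,0}(s)=s$, define
\begin{equation}\label{Eq:orbit}
\by_{k+1}=P(\by_k,u_k),\qquad u_{k+1}=Q(\by_k,u_k).
\end{equation}
The $i$-th component of $\mc F^k[\by,\bnu]$ is the image of $\nu_i$ under
$(\by_k)_i+u_{i,k}$ mod $1$. Its width is $\|u_{i,k}\|$ whenever this number is
less than $1/2$.

\begin{lemma}\label{Lem:Taylor}
Let $R(\bx;w,u)=P(\bx+w,u)-G(\bx)-DG(\bx)w$. There is $L\ge1$, independent of the
shape, such that for all $\bx,w\in\R^N$ and $u\in B$, with $\varrho=|w|+\|u\|$,
\begin{gather}
|R|\le L\varrho^2,\qquad
|D_{w,u}R\,(\dot w,\dot u)|\le L\varrho\,(|\dot w|+\|\dot u\|),\label{Eq:R}\\
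\|Q_i(\bx+w,u)-g_i(\bx)u_i\|\le L\varrho\|u_i\|,\label{Eq:Q}\\
\|DQ_i(\bx+w,u)(\dot w,\dot u)-g_i(\bx)\dot u_i\|
\le L\varrho\|\dot u_i\|+L\|u_i\|(|\dot w|+\|\dot u\|).\label{Eq:DQ}
\end{gather}
\end{lemma}
\begin{proof}
The first and second derivatives of $f_i$ and $h_{ij}$ are bounded, so $T$ is
differentiable and $DT$ has a Lipschitz constant independent of $\bnu$. We have
$T(\bx)=G(\bx)$. For $\dot u\in B$ we have $DT_i(\bx)\dot u=g_i(\bx)\dot u_i$,
because the terms containing $\partial_2h_{ij}$ are multiplied by
$\int\dot u_j\,d\nu_j=0$. Hence $R$ and its derivative vanish at $(w,u)=0$, which
gives \eqref{Eq:R}. Also $\partial_{u_i}Q_i$ differs from $g_i(\bx)\,\mathrm{Id}$
by $O(\varrho)$. Finally, $Q_i$ vanishes whenever $u_i=0$. This gives
\eqref{Eq:Q}, and it shows that the derivatives of $Q_i$ in the other variables
are $O(\|u_i\|)$, which gives \eqref{Eq:DQ}.
\end{proof}

\subsection{Split exponents and regular points}
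The split exponents of a point are
\[
\chi_i(\bx)=\lim_{\tau\downarrow0}\ \limsup_{n\to\infty}\frac1n
\sum_{k<n}\log\big(|g_i(\bx_k)|+\tau\big)\in[-\infty,\infty).
\]
The parameter $\tau$ matters only if $g_i$ has zeros. If $\bx$ is generic for an
invariant probability measure $m$, then $\chi_i(\bx)=\chi_i(m)$ by monotone
convergence.

\begin{definition}
A sequence $(A_k)_{k\ge0}$ of invertible $d\times d$ matrices is \emph{regular} if
\[
A_k=S_{k+1}\diag(e^{\lambda_1},\dots,e^{\lambda_d})S_k^{-1}
\quad\text{with }\lambda_l\in\R\text{ and }\|S_k^{\pm1}\|=e^{o(k)}.
\]
A point $\bx$ is \emph{regular} if the sequence $(DG(\bx_k))_{k\ge0}$ is.
\end{definition}
This is Lyapunov's forward regularity. Zero exponents are allowed. If $m$ is
ergodic and $\log|\det DG|\in L^1(m)$, then $m$-almost every point is regular by
Oseledets' theorem: take for the columns of $S_k$ the vectors
$e^{-k\lambda_l}DG^k(\bx)e_l$, where $(e_l)$ is a basis adapted to the Oseledets
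filtration.

\begin{definition}\label{Def:attracted}
Let $m$ be an ergodic invariant probability measure with
$\log|\det DG|\in L^1(m)$. A Borel set $E\subset\T^N$ is \emph{attracted to $m$} if
there is a measure $\Pi$ on $\T^N\times\T^N$ such that
\begin{itemize}
\item its first marginal is $\Leb|_E$ and its second marginal is absolutely
continuous with respect to $m$;
\item for $\Pi$-almost every $(\bx,\bz)$, the distance $d(G^k\bx,G^k\bz)$ tends to
zero exponentially and $DG(\bx_k)$ is invertible for all $k$.
\end{itemize}
\end{definition}
If $m$ is an ergodic hyperbolic SRB measure of a diffeomorphism, the absolute
continuity of the stable lamination \cite{PS} provides such a set of positive
volume. Our proofs do not use this fact. For absolutely continuous measures we
have the following.

\begin{lemma}\label{Lem:ac}
If $m=\rho\Leb$ is an ergodic invariant probability measure, then
$\log|\det DG|\in L^1(m)$ and $\{\rho>0\}$ is attracted to $m$.
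\end{lemma}
\begin{proof}
By Sard's theorem the critical values of $G$ form a null set, so by invariance
$\det DG\neq0$ $m$-almost everywhere. Since $m(GU)\ge m(U)$ for every Borel set $U$
on which $G$ is injective, $|\det DG|\ge\rho/(\rho\circ G)$ $m$-almost everywhere.
By recurrence, the Birkhoff sums of $\log|\det DG|$ are then bounded below along a
subsequence. This function is bounded above, so the ergodic theorem shows that its
integral is nonnegative. Now take $\Pi$ supported on the diagonal.
\end{proof}

We need two classical facts about linear difference equations, in the style of
Perron and of Levinson, and we include the proofs. A \emph{corrector} at time $j$
for $(A_k)$ is a linear map $\Gamma_j$ from vectors to sequences of vectors with
\begin{equation}\label{Eq:corrector}
(\Gamma_jb)_{k+1}-A_k(\Gamma_jb)_k=
\begin{cases}b&k=j,\\0&k\ne j.\end{cases}
\end{equation}
If $v_{k+1}=A_kv_k$ for all $k$ and $v_{j+1}=b$, then \eqref{Eq:corrector} has the
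\emph{forward} solution $v_k\mathbf 1_{k>j}$ and the \emph{backward} solution
$-v_k\mathbf 1_{k\le j}$.

\begin{lemma}\label{Lem:linear}
Let $(A_k)$ be regular.
\begin{itemize}
\item[i)] For every $\beta>0$ there are correctors with
$\sup_ke^{\beta k}|(\Gamma_jb)_k|\le e^{\beta j+o(j)}|b|$.
\item[ii)] If the matrices $A_k'$ are invertible and $\|A_k'-A_k\|=O(e^{-ak})$ with
$a>0$, then there are invertible matrices $Z_k\to I$ with $A_k'Z_k=Z_{k+1}A_k$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Expand $b$ in the columns of $S_{j+1}$. For every $\delta>0$, the sequence $v_k$
through the $l$-th component satisfies
\[
e^{\beta k}|v_k|\le C_\delta\,e^{(\beta+2\delta)(j+1)}
e^{(\lambda_l+\beta+\delta)(k-j-1)}|b|.
\]
Use the forward solution if $\lambda_l<-\beta$ and the backward one otherwise. For
small $\delta$ the last exponential is at most $1$ on the range of $k$ that is used.

ii) The sequence of linear maps $V\mapsto A_kVA_k^{-1}$ is regular. Let $\Gamma_j$
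be its correctors for $\beta=a/2$. Since $\|A_j^{-1}\|=e^{o(j)}$, for large $j_0$
the map
\[
(V_k)\longmapsto\sum_{j\ge j_0}\Gamma_j\big[(A_j'-A_j)(I+V_j)A_j^{-1}\big]
\]
is a contraction for the norm $\sup_ke^{\beta k}\|V_k\|$. For its fixed point,
$Z_k=I+V_k$ is invertible and satisfies $A_k'Z_k=Z_{k+1}A_k$ for all large $k$.
Redefine the remaining terms by $Z_k=(A_k')^{-1}Z_{k+1}A_k$.
\end{proof}
By ii), almost every point $\bx$ of a set attracted to $m$ is regular. It is also
generic for $m$, so $\chi_i(\bx)=\chi_i(m)$.

\section{Stability of completely synchronized states}\label{Sec:stability}

\subsection{Criterion for stability and instability}

\begin{theorem}\label{Thm:stable}
Let $\beta>0$ and let $E\subset\T^N$ be a Borel set of regular points such that
$\chi_i(\bx)<-\beta$ for all $\bx\in E$ and all $i$. For every $\theta>0$ there is
$\epsilon>0$ such that the following holds for every shape with
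$|\bnu|\le\epsilon$. For all $\by\in E$ outside a set of Lebesgue measure at most
$\theta$, there is $\bx\in E$ such that for all $n\ge0$
\begin{equation}\label{Eq:conclusion}
|\supp\mc F^n[\by,\bnu]|_\infty\le\theta e^{-\beta n}\qquad\text{and}\qquad
d_W\big(\mc F^n[\by,\bnu],\delta_{G^n\bx}\big)\le\theta e^{-\beta n}.
\end{equation}
\end{theorem}

A cluster that is a Dirac measure remains one, so instability can only be seen if
an unstable cluster is perturbed. Given $m$, let $I_+=\{i:\chi_i(m)>0\}$ and
$\sigma_+=\max_{i\in I_+}\sigma_i$. We say that a shape \emph{excites} $I_+$ if
$\sigma_+>0$, and $\sigma_i\le\sigma_+$ for every $i$ with $\chi_i(m)=0$. The second
condition is void if no split exponent vanishes.

\begin{theorem}\label{Thm:unstable}
Let $E$ be attracted to $m$ and suppose that $I_+\neq\emptyset$. Assume that
$g_i(\bx_k)\ne0$ for almost every $\bx\in E$, all $i\in I_+$ and all $k\ge0$. For
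every $\theta>0$ there is $\eta>0$ such that
\[
\Leb\big(E\setminus\Esc_\eta(\bnu)\big)\le\theta
\]
for every shape $\bnu$ that excites $I_+$, however small.
\end{theorem}

\begin{corollary}\label{Cor:ac}
Let $m$ be any ergodic absolutely continuous invariant probability measure of $G$.
\begin{itemize}
\item[i)] If $\max_i\chi_i(m)<-\beta<0$, then for every $\theta>0$
\[
\lim_{\epsilon\to0}\ \inf_{|\bnu|\le\epsilon}
m\big\{\by:\ \eqref{Eq:conclusion}\text{ holds for some $\bx$ and all $n$}\big\}=1.
\]
\item[ii)] If $\max_i\chi_i(m)>0$, then
\[
\lim_{\eta\to0}\ \inf_{\bnu\text{ excites }I_+}m\big(\Esc_\eta(\bnu)\big)=1.
\]
\end{itemize}
\end{corollary}
\begin{proof}
Let $E$ be the set of regular $m$-generic points at which the density is positive.
By Lemma \ref{Lem:ac}, $m(E)=1$ and $E$ is attracted to $m$. For $i\in I_+$ the
function $\log|g_i|$ is integrable, so $g_i$ does not vanish along almost every
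orbit. Apply the two theorems and use $m\ll\Leb$.
\end{proof}

\subsection{Comparing perturbed and synchronized orbits}
Both theorems follow from one finite-time statement whose constants do not depend
on the length of the time interval. Fix $n\ge1$, weights
$\omega_0,\dots,\omega_n\in(0,1]$ and a shape $\bnu$. Give $\mc E=(\R^N)^{n+1}$ the
norm $\|w\|=\max_k|w_k|/\omega_k$.

\begin{definition}
Let $C\ge1$ and $\epsilon>0$. A point $\bx\in\R^N$ is
\emph{$(C,\epsilon)$-controlled} if the following hold, with $A_k=DG(\bx_k)$.
\begin{itemize}
\item[(C1)] There are linear maps $\Gamma_j:\R^N\to\mc E$, $0\le j<n$, which satisfy
\eqref{Eq:corrector} for $0\le k<n$ and $\sum_{j<n}\omega_j^2\|\Gamma_j\|\le C$.
\item[(C2)] There are positive numbers $a_{i,k}\ge|g_i(\bx_k)|$ such that for all $i$
\[
\sum_{k<n}\frac{\omega_k}{a_{i,k}}\le C,\qquad
s_{i,k}:=\sigma_i\prod_{l<k}a_{i,l}\le\epsilon\,\omega_k\quad(0\le k\le n).
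\]
\end{itemize}
\end{definition}
With $\by_k$ as in \eqref{Eq:orbit}, define the \emph{tube} around $\bx$ and the
volume of its linear model by
\begin{align*}
\mc T_{\bnu}(\bx,r)&=\{\by\in\R^N:\ |\by_k-\bx_k|\le r\omega_k
\text{ for }0\le k\le n\},\\
v(\bx)&=\Leb\{z\in\R^N:\ |DG^k(\bx)z|\le\omega_k\text{ for }0\le k\le n\}.
\end{align*}
The next lemma shows that the volume of a tube hardly depends on the shape.

\begin{lemma}\label{Lem:tube}
Let $\bx$ be $(C,\epsilon)$-controlled, let $C_*=64NLC$, and let
$\epsilon\le r\le1/C_*$. Then
\begin{equation}\label{Eq:volume}
e^{-C_*r}\le\frac{\Leb\mc T_{\bnu}(\bx,r)}{r^Nv(\bx)}\le e^{C_*r}.
\end{equation}
For $\by\in\mc T_{\bnu}(\bx,r)$ and $k\le n$ we have
$\|u_{i,k}\|\le e^{C_*r}s_{i,k}$. If $a_{i,l}=|g_i(\bx_l)|$ for all $l<n$, then also
$\|u_{i,k}\|\ge e^{-C_*r}s_{i,k}$.
\end{lemma}
\begin{proof}
Put $q=16LCr\le1/4$.

\smallskip
{\bf Step 1} We estimate the widths along an arbitrary sequence of centres. For
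$w\in\mc E$ define $u_k=u_k(w)$ by $u_{k+1}=Q(\bx_k+w_k,u_k)$, with $u_0$ as in
\eqref{Eq:orbit}. Suppose that $\|w\|\le2r$. By (C2),
\[
\tilde s_{i,k}:=\sigma_i\prod_{l<k}(a_{i,l}+4Lr\omega_l)\le e^{q/4}s_{i,k}
\le2r\omega_k .
\]
By induction, \eqref{Eq:Q} gives $\|u_{i,k}\|\le\tilde s_{i,k}$, since at each step
$|w_k|+\|u_k\|\le4r\omega_k$. If $a_{i,l}=|g_i(\bx_l)|$ for all $l$, it also gives
\[
\|u_{i,k}\|\ge s_{i,k}\prod_{l<k}(1-4Lr\omega_l/a_{i,l})\ge(1-q/4)s_{i,k}.
\]
Taking $w_k=\by_k-\bx_k$ proves the assertions on $\|u_{i,k}\|$.

Let $\dot u_k$ be the derivative of $u_k(w)$ in a direction $\dot w$ with
$\|\dot w\|\le1$. We claim that
\[
\|\dot u_{i,k}\|\le2L\tilde s_{i,k}\sum_{l<k}\frac{\omega_l}{a_{i,l}}
\le4LCr\omega_k\le\omega_k .
\]
This holds for $k=0$. If it holds for $k$ and all $i$, then \eqref{Eq:DQ} gives
\[
\|\dot u_{i,k+1}\|\le(a_{i,k}+4Lr\omega_k)\|\dot u_{i,k}\|+2L\omega_k\tilde s_{i,k},
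\]
and the claim for $k+1$ follows from $\tilde s_{i,k}\le\tilde s_{i,k+1}/a_{i,k}$.

\smallskip
{\bf Step 2} We straighten the orbits. Let $R_k(w)=R(\bx_k;w_k,u_k(w))$, which
depends only on $w_0,\dots,w_k$, and define $\Psi:\mc E\to\mc E$ by
\[
\Psi(w)=w-\sum_{j<n}\Gamma_jR_j(w).
\]
On the ball $\|w\|\le2r$, Step 1 and \eqref{Eq:R} give $|R_j|\le16Lr^2\omega_j^2$
and $\|DR_j\|\le8Lr\omega_j^2$. Setting $M_j=\Gamma_jDR_j(w)$, we obtain from (C1)
\[
\|\Psi(w)-w\|\le qr,\qquad\sum_j\|M_j\|\le q/2 .
\]
So $\Psi$ is injective on this ball, and by the contraction principle
\begin{equation}\label{Eq:balls}
\{\|w\|\le(1-q)r\}\subset\Psi(\{\|w\|\le r\})\subset\{\|w\|\le(1+q)r\}.
\end{equation}
Each $M_j$ has rank at most $N$, and the trace of an operator of rank at most $N$
is bounded by $N$ times its norm. For $M=\sum_jM_j$ and $p\ge1$ this gives
$|\tr M^p|\le\sum_j|\tr(M_jM^{p-1})|\le N(q/2)^p$. Therefore
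\begin{equation}\label{Eq:det}
|\log\det D\Psi(w)|=\Big|\sum_{p\ge1}\frac{\tr M^p}{p}\Big|\le Nq ,
\end{equation}
a bound that does not involve the dimension of $\mc E$.

\smallskip
{\bf Step 3} We pass from orbits to initial conditions. Consider
\begin{align*}
\Theta_0(w)&=\big(w_0,(w_{k+1}-A_kw_k)_{k<n}\big),\\
\Theta_1(w)&=\big(w_0,(w_{k+1}-A_kw_k-R_k(w))_{k<n}\big).
\end{align*}
Both maps are block triangular with the identity on the diagonal, so they are
diffeomorphisms with Jacobian $1$. Moreover, $\Theta_0^{-1}(z,0)=(DG^k(\bx)z)_k$,
and $\Theta_1^{-1}(z,0)=(\by_k-\bx_k)_k$ for $\by=\bx+z$. By \eqref{Eq:corrector},
there is a map $\psi$ such that
\[
\Theta_0\circ\Psi\circ\Theta_1^{-1}(z,b)=(\psi(z,b),b).
\]
Hence $\det\partial_z\psi=\det D\Psi\circ\Theta_1^{-1}$. By \eqref{Eq:balls},
$\psi(\cdot,0)$ maps $\mc T_{\bnu}(\bx,r)-\bx$ injectively onto a set whose volume
lies between $(1-q)^Nr^Nv(\bx)$ and $(1+q)^Nr^Nv(\bx)$. By \eqref{Eq:det} and a
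change of variables, the ratio in \eqref{Eq:volume} lies between $e^{-3Nq}$ and
$e^{3Nq}$.
\end{proof}

\begin{proposition}\label{Prop:comparison}
For all $C\ge1$ and $\kappa\in(0,1)$ there is $\epsilon_0=\epsilon_0(C,\kappa)>0$,
independent of $n$, of the weights and of the shape, with the following property.
If $K\subset\R^N$ is a bounded Borel set of $(C,\epsilon_0)$-controlled points,
there is a compact set $Y$ with
\[
\Leb Y\ge(1-\kappa)\Leb K
\]
such that for every $\by\in Y$ there is $\bx\in K$ with
\[
|\by_k-\bx_k|\le\kappa\omega_k,\qquad\|u_{i,k}\|\le e^\kappa s_{i,k}
\qquad\text{for all $i$ and all }k\le n.
\]
In addition $\|u_{i,k}\|\ge e^{-\kappa}s_{i,k}$ for those $i$ such that
$a_{i,l}=|g_i(\bx_l)|$ for all $l<n$.
\end{proposition}
\begin{proof}
We use a Vitali argument with finitely many scales. Let $\vartheta\in(0,\kappa/2)$
be small and $l_*=\lceil1/\vartheta\rceil$. Put $r_l=\vartheta^l/C_*$ for
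$1\le l\le l_*$, and $\epsilon_0=r_{l_*}$. Consider the metric
\[
d_\omega(\bx,\bx')=\max_{k\le n}|G^k\bx-G^k\bx'|/\omega_k .
\]
Its closed balls are the tubes for the shape of width zero, for which the points of
$K$ are also controlled. So \eqref{Eq:volume} applies to balls centred in $K$.

Call two pairs $(\bx,r)$ and $(\bx',r')$ separated if $d_\omega(\bx,\bx')>r+r'$. For
$l=1,\dots,l_*$ in turn, select a maximal family of pairs $(\bx,r_l)$, $\bx\in K$,
separated from each other and from all pairs selected before. The families are
finite because $K$ is bounded. Let $V_l$ be the sum of $r_l^Nv(\bx)$ over the $l$-th
family, let $V=\sum_lV_l$, and fix $l$ with $V_l\le\vartheta V$.

By maximality, $K$ is covered by the balls of radius $2r_l$ around the points of the
$l$-th family, together with the balls of radius $(1+\vartheta)r_{l'}$ around the
points of the families $l'<l$. Thus
\[
\Leb K\le e^{2\vartheta}\big(2^N\vartheta+(1+\vartheta)^N\big)V .
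\]
By the triangle inequality, the tubes $\mc T_{\bnu}(\bx,r)$ of separated pairs are
disjoint. The union $Y$ of the tubes of all selected pairs therefore has
$\Leb Y\ge e^{-\vartheta}V$. For $\vartheta$ small in terms of $N$ and $\kappa$, this
is at least $(1-\kappa)\Leb K$. The other assertions follow from Lemma
\ref{Lem:tube}.
\end{proof}

\subsection{Negative split exponents}
\begin{proof}[Proof of Theorem \ref{Thm:stable}]
We may assume that $\theta<1$. Take $\omega_k=e^{-\beta k}$. For an integer $C\ge1$,
let $K_C$ be the set of $\bx\in[0,1]^N$ that satisfy (C1) for every $n$, as well as
\[
\prod_{l<k}\big(|g_i(\bx_l)|+1/C\big)\le Ce^{-\beta k}\qquad\text{for all }i,k.
\]
These sets increase with $C$. They are closed, because for fixed $n$ the maps
$\Gamma_j$ in (C1) range over a compact set. They cover $E$, by Lemma
\ref{Lem:linear} i) and the assumption on the split exponents. Choose $C$ and a
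compact set $K\subset E\cap K_C$ with $\Leb(E\setminus K)\le\theta/3$. Then choose
$\kappa\le\theta/3$ with $\Leb(K^\kappa\setminus K)\le\theta/3$.

Let $a_{i,k}=|g_i(\bx_k)|+1/C$ and $C'=C/(1-e^{-\beta})$. If $|\bnu|\le\epsilon$, all
points of $K$ are $(C',C\epsilon)$-controlled for every $n$. Fix $\epsilon$ so that
$C\epsilon\le\min\{\epsilon_0(C',\kappa),\kappa e^{-\kappa}\}$. Let $Y_n$ be the set
of $\by\in\R^N$ for which some $\bx\in K$ satisfies
\begin{equation}\label{Eq:Yn}
|\by_k-\bx_k|\le\kappa e^{-\beta k}\quad\text{and}\quad
\|u_k\|\le\kappa e^{-\beta k}\qquad\text{for all }k\le n.
\end{equation}
The sets $Y_n$ are compact, decreasing and contained in $K^\kappa$. By Proposition
\ref{Prop:comparison} they have measure at least $(1-\kappa)\Leb K$, and hence so
does $Y=\bigcap_nY_n$. Consequently
\[
\Leb(E\setminus Y)\le\theta/3+\Leb K^\kappa-\Leb Y\le\theta .
\]
If $\by\in Y$, then by compactness of $K$ a single $\bx\in K$ satisfies
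\eqref{Eq:Yn} for all $n$. This implies \eqref{Eq:conclusion}.
\end{proof}

\begin{remark}
Regularity was used only to obtain (C1) with a constant independent of $n$. If $G$
is uniformly expanding, the backward solutions give this at every point.
\end{remark}

\subsection{A positive split exponent}
We now follow each orbit up to the time at which the linearization predicts a width
of order $\eta$. The widths may be of this order at both ends of the time interval
and are exponentially smaller in between, and we choose the weights accordingly.

\begin{proof}[Proof of Theorem \ref{Thm:unstable}]
It suffices to obtain the bound $7\theta$ for $\theta<1$. We may assume that
$|\bnu|\le\eta$, since otherwise every centre escapes at time $0$. The constants
$M$, $M_1$, $M'$, $\kappa$, $C$ and those implicit in $O(\cdot)$ will not depend on
$\bnu$ or $\eta$.

\smallskip
{\bf Step 1} We select orbits with uniform estimates. Let $(\hat G,\hat m)$ be the
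natural extension of $(G,m)$, whose points are full orbits $\hat z=(\bz_k)_{k\in\Z}$.
Let $\lambda_l$ be the Lyapunov exponents of $G$ for $m$. Choose $\beta>0$ such that
$2\beta$ is smaller than all the nonzero numbers among the $|\lambda_l|$ and the
$|\chi_i(m)|$, and put $\delta=\beta/4$.

Since $\log\|DG^{\pm1}\|\in L^1(m)$, the Oseledets--Pesin reduction theorem
\cite[Theorem S.2.10]{KH} applies. It gives measurable invertible matrices
$S(\hat z)$ such that, almost everywhere, $\|S(\hat G^k\hat z)^{\pm1}\|=e^{o(|k|)}$,
the matrix $S(\hat G\hat z)^{-1}DG(\bz_0)S(\hat z)$ is block diagonal, and its $l$-th
block multiplies Euclidean lengths by factors in
$[e^{\lambda_l-\delta},e^{\lambda_l+\delta}]$.

Put $a_i=|g_i|$ for $i\in I_+$ and $a_i=|g_i|+\tau$ otherwise. Here $\tau>0$ is so
small that $\int\log a_i\,dm<-\beta$ if $\chi_i(m)<0$, and $\int\log a_i\,dm<\beta$
if $\chi_i(m)=0$. All the functions $\log a_i$ are integrable. Let $\Omega_M$ be the
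set of $\hat z$ such that
\[
\|S(\hat G^k\hat z)^{\pm1}\|\le Me^{\delta|k|},\qquad
1/a_i(\bz_k)\le Me^{\delta|k|}\qquad\text{for all $i$ and all }k\in\Z,
\]
and such that, for all $k\ge0$,
\begin{align*}
&\prod_{0\le l<k}a_i(\bz_l)\ge\frac{e^{2\beta k}}M\quad\text{and}\quad
\prod_{-k\le l<0}a_i(\bz_l)\ge\frac{e^{2\beta k}}M&&\text{if }\chi_i(m)>0,\\
&\prod_{0\le l<k}a_i(\bz_l)\le Me^{\beta k}&&\text{if }\chi_i(m)=0,\\
&\prod_{0\le l<k}a_i(\bz_l)\le Me^{-\beta k}&&\text{if }\chi_i(m)<0.
\end{align*}
By the ergodic theorem, $\hat m(\Omega_M)\to1$ as $M\to\infty$.

Using the conditional distribution of $\hat z$ given $\bz_0$, lift the measure $\Pi$
of Definition \ref{Def:attracted} to pairs $(\bx,\hat z)$. Its second marginal is
absolutely continuous with respect to $\hat m$. For almost every pair, Lemma
\ref{Lem:linear} ii) gives $Z_k\to I$ with $DG(\bx_k)Z_k=Z_{k+1}DG(\bz_k)$. Fix a
compact set $E_0\subset E$ with $\Leb(E\setminus E_0)\le\theta$. Call a pair
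\emph{good} if $\bx\in E_0$, $\hat z\in\Omega_M$, there are conjugating matrices with
$\sup_k\|Z_k^{\pm1}\|\le M$, and
\begin{equation}\label{Eq:good}
\sum_{k\ge0}|\log a_i(\bx_k)-\log a_i(\bz_k)|\le\log M\qquad\text{for all }i.
\end{equation}
The series converges for almost every pair, because $a_i$ is Lipschitz,
$a_i(\bx_k)>0$ and $a_i(\bz_k)=e^{o(k)}$. Fix $M>\max\{1,\max_i\sup a_i\}$ so that the
good pairs have measure at least $\Leb E-2\theta$.

\smallskip
{\bf Step 2} We show that uniform estimates also hold when the width reaches $\eta$.
Write $s_{i,k}(\bx)=\sigma_i\prod_{l<k}a_i(\bx_l)$. A \emph{passage} of $\bx$ is a
pair $(i,k)$ with $i\in I_+$ and $s_{i,k}(\bx)\in[\eta,8M\eta]$. For a good pair,
\eqref{Eq:good} then gives $s_{i,k}(\bz_0)\in J:=[\eta/M,8M^2\eta]$.

We claim that for $i\in I_+$ and every measurable set $\Xi$
\begin{equation}\label{Eq:count}
\sum_{k\ge0}\hat m\big\{\hat z\in\Omega_M:\ s_{i,k}(\bz_0)\in J,\
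\hat G^k\hat z\in\Xi\big\}\le M_1\hat m(\Xi),\qquad
M_1=1+\frac{\log(8M^4)}{2\beta}.
\end{equation}
By invariance, the left-hand side is the integral over $\Xi$ of the number of $k$
such that $\hat G^{-k}\hat z\in\Omega_M$ and
$\sigma_i\prod_{-k\le l<0}a_i(\bz_l)\in J$. If $k<k'$ are two such integers, then
\[
e^{2\beta(k'-k)}/M\le\prod_{-k'\le l<-k}a_i(\bz_l)\le8M^3 .
\]
So there are at most $M_1$ of them, which proves \eqref{Eq:count}.

Apply \eqref{Eq:count} to the complement of $\Omega_{M'}$, and also to the whole
space, followed by Markov's inequality. By the absolute continuity of the second
marginal of $\Pi$, we find $M'\ge M$ with the following property. After discarding
good pairs of total measure at most $\theta$, each remaining pair has at most $M'$
passages, and $\hat G^k\hat z\in\Omega_{M'}$ at each passage $(i,k)$.

\smallskip
{\bf Step 3} We choose a stopping time that is insensitive to small errors. Fix
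$\kappa\le\theta/(3M')$ with $\Leb(E_0^\kappa\setminus E_0)\le\theta$. Given
$t\in[2\eta,4\eta]$, discard the remaining pairs for which
\begin{equation}\label{Eq:level}
e^{-\kappa}t\le s_{i,k}(\bx)\le e^\kappa t\qquad\text{for some }i\in I_+,\ k\ge0 .
\end{equation}
Any such $(i,k)$ is a passage. So if $\log t$ is chosen uniformly at random, the
expected measure discarded is at most $2\kappa M'/\log2<\theta$. Fix $t$ for which
it is at most $\theta$. Projecting a large compact set of remaining pairs to the
first coordinate, we obtain a compact set $K\subset E_0$ with
$\Leb K\ge\Leb E-5\theta$.

For $\bx\in K$ let $n(\bx)$ be the first $k$ with $\max_{i\in I_+}s_{i,k}(\bx)>t$. It
is finite because $\sigma_+>0$, and positive because $|\bnu|<t$. At this time the
maximum is at most $Mt\le4M\eta$, so a passage occurs. Hence the orbit $\hat z$
paired with $\bx$ satisfies
\begin{equation}\label{Eq:ends}
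\hat z\in\Omega_M,\qquad\hat G^{n(\bx)}\hat z\in\Omega_{M'} .
\end{equation}

\smallskip
{\bf Step 4} Fix $n$ and let $K_n=\{\bx\in K:n(\bx)=n\}$, $d_k=\min\{k,n-k\}$ and
$\omega_k=e^{-\beta d_k}$. We show that the points of $K_n$ are
$(C,C\eta)$-controlled, with $a_{i,k}=a_i(\bx_k)$ and $C$ independent of $n$.

Put $S_k=Z_kS(\hat G^k\hat z)$. By \eqref{Eq:good} and \eqref{Eq:ends}, both
$\|S_k^{\pm1}\|$ and $1/a_{i,k}$ are $O(e^{\delta d_k})$ for $0\le k\le n$. In
particular $\sum_k\omega_k/a_{i,k}=O(1)$. If $\chi_i(m)>0$, the backward estimate at
time $n$ gives $s_{i,k}=O(\eta e^{-2\beta(n-k)})$, and in particular
$\sigma_+=O(\eta e^{-2\beta n})$. If $\chi_i(m)=0$, then
$s_{i,k}=O(\sigma_+e^{\beta k})=O(\eta e^{-\beta n})$. If $\chi_i(m)<0$, then
$s_{i,k}=O(\eta e^{-\beta k})$. In all cases $s_{i,k}=O(\eta\omega_k)$, which is (C2).

For (C1), let $j'=j+1$ and decompose $b$ according to the blocks of $S_{j'}^{-1}b$.
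Let $v_k$ be the solution of $v_{k+1}=DG(\bx_k)v_k$ that equals the $l$-th component
of $b$ at time $j'$. Since $d_k\le d_{j'}+|k-j'|$,
\[
|v_k|\le O(e^{2\delta d_{j'}})\,e^{\lambda_l(k-j')+2\delta|k-j'|}\,|b| .
\]
Use the forward solution if $\lambda_l<0$, or if $\lambda_l=0$ and $j'>n/2$. Use the
backward solution otherwise. On the range of $k$ that is used, the last exponential
is at most $\omega_k/\omega_{j'}$. Indeed, if $\lambda_l\ne0$ it is at most
$e^{-\beta|k-j'|}$, and if $\lambda_l=0$ then $\omega_k/\omega_{j'}=e^{\beta|k-j'|}$.
Thus $\omega_j^2\|\Gamma_j\|=O(e^{-\beta d_{j'}/2})$, and (C1) follows.

\smallskip
{\bf Step 5} Choose $\eta$ with $C\eta\le\epsilon_0(C,\kappa)$ and $8M\eta<1/2$.
Proposition \ref{Prop:comparison} gives sets $Y_n\subset E_0^\kappa$ with
$\Leb Y_n\ge(1-\kappa)\Leb K_n$. For $\by\in Y_n$ there is $\bx\in K_n$ such that
\[
e^{-\kappa}s_{i,k}(\bx)\le\|u_{i,k}\|\le e^\kappa s_{i,k}(\bx)
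\qquad(i\in I_+,\ k\le n).
\]
Since \eqref{Eq:level} fails for $\bx$, the first time at which
$\max_{i\in I_+}\|u_{i,k}\|$ exceeds $t$ is exactly $n$. The sets $Y_n$ are therefore
disjoint, and their union $Y$ has measure at least $\Leb E-6\theta$. At time $n$ this
maximum lies in $(2\eta,8M\eta]$, so every point of $Y$ escapes. Finally,
$\Leb(Y\setminus E)\le\theta$, whence $\Leb(E\setminus Y)\le7\theta$.
\end{proof}

\subsection{Diffusive coupling}\label{Sec:diffusive}
Consider one cluster with local map $f$ and $h(x,y)=\phi(y-x)$, where $\phi(0)=0$ and
$\phi'(0)=\alpha$. Then $G=f$ and $g=(1-\alpha)f'$, so Corollary \ref{Cor:ac} reads
as follows.

\begin{proposition}\label{Prop:diffusive}
Let $m$ be an ergodic absolutely continuous invariant probability measure of a $C^2$
circle map $f$, and let $\lambda(m)=\int\log|f'|\,dm$. The synchronized states are
stable in the sense of Corollary \ref{Cor:ac} i) if $|1-\alpha|<e^{-\lambda(m)}$, and
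unstable in the sense of Corollary \ref{Cor:ac} ii) if $|1-\alpha|>e^{-\lambda(m)}$.
\end{proposition}

\begin{example}
Let $f$ coincide on $[0,1/2]$ with the rescaled logistic map $4x(1-2x)$. For its
absolutely continuous invariant measure on this interval, $\lambda(m)=\log2$. Since
$f(0)=0$ and $f'(0)=4$, condition (U2) requires $3/4<\alpha<5/4$. Proposition
\ref{Prop:diffusive} gives stability for $1/2<\alpha<3/2$ and instability outside the
closure of this interval.
\end{example}

\subsection{The size of the escape set}
Let $N=1$, suppose that $\min|G'|>1$ and that $g$ has no zeros, and let $m$ be the
absolutely continuous invariant probability measure of $G$. Put
$g^{(n)}=\prod_{k<n}|g\circ G^k|$ and
\[
p(t)=\lim_{n\to\infty}\frac1n\log\int_0^1\big(g^{(n)}\big)^t\,dx .
\]
This is the topological pressure of $t\log|g|-\log|G'|$. It is convex and real
analytic, $p(0)=0$, $p'(0)=\chi(m)$, and $p(t)\ge t\chi(m')-\log\max|G'|$ for every
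invariant probability measure $m'$ \cite{R}. Power laws for riddled basins go back to
\cite{OAKSY}, and Keller \cite{Kel} expressed such exponents through a zero of the
pressure for a class of skew products. The same description holds here despite the
feedback.

\begin{theorem}\label{Thm:exponent}
In the setting above the following hold.
\begin{itemize}
\item[i)] Suppose that $\chi(m)<0<\chi(m')$ for some invariant $m'$, and let $t_*$ be
the unique positive zero of $p$. For every $\delta\in(0,t_*)$ and every sufficiently
small $\eta>0$ there is $\epsilon>0$ such that
\[
|\bnu|^{t_*+\delta}\le\Leb\Esc_\eta(\bnu)\le|\bnu|^{t_*-\delta}
\qquad\text{whenever }0<|\bnu|\le\epsilon .
\]
For almost every centre outside $\Esc_\eta(\bnu)$ the width tends to zero.
\item[ii)] If $\chi(m)>0$, there is $\eta>0$ such that $\Leb\Esc_\eta(\bnu)=1$ for
every shape with $|\bnu|>0$.
\end{itemize}
\end{theorem}
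\begin{proof}
{\bf Step 1} We cut off the nonlinearity. Let $\pi u=u\min\{1,\eta/\|u\|\}$, and
replace \eqref{Eq:orbit} by
\[
y_{k+1}=P(y_k,\pi u_k),\qquad u_{k+1}=Q(y_k,\pi u_k)+g(y_k)(u_k-\pi u_k).
\]
Orbits are unchanged up to the first time at which $\|u_k\|>\eta$, so for small
$\eta$ we have $\Esc_\eta(\bnu)=\{y:\sup_n\|u_n\|>\eta\}$. By Lemma \ref{Lem:Taylor},
\[
y_{k+1}=G(y_k)+O(\eta^2),\qquad\|u_{k+1}\|=e^{O(\eta)}|g(y_k)|\,\|u_k\| .
\]
Fix $n$ and $y$, and let $y'$ be sufficiently close to $y$. Put $d_k=|y_k-y_k'|$ and
$\Delta_k=\|u_k-u_k'\|/\|u_k\|$. Then $\|\pi u_k-\pi u_k'\|\le2\min\{\eta,\|u_k\|\}
\Delta_k$, and Lemma \ref{Lem:Taylor} gives, for $k<n$,
\[
d_{k+1}=|G'(y_k)|d_k+O(\eta)(d_k+\Delta_k),\qquad
\Delta_{k+1}\le e^{O(\eta)}\Delta_k+O(d_k).
\]
We have $\Delta_0=0$ and $\min|G'|>1$. So if $C$ is large and then $\eta$ is small,
induction gives $\Delta_k\le Cd_k$. Thus $y\mapsto y_n$ is locally bi-Lipschitz, with
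derivative of modulus $e^{O(\eta n)}\prod_{k<n}|G'(y_k)|$ almost everywhere.

The lift of $G$ is invertible, and $H_n(y)=G^{-n}(y_n)$ defines a homeomorphism of the
circle. Since $G^{-1}$ contracts, $|G^kH_n(y)-y_k|=O(\eta)$ for $k\le n$. Therefore
\begin{equation}\label{Eq:Hn}
|H_n'|=e^{O(\eta n)},\qquad\|u_n\|=|\bnu|\,e^{O(\eta n)}\,g^{(n)}\circ H_n .
\end{equation}

{\bf Step 2} If $p(t)<0$ and $\eta$ is small, \eqref{Eq:Hn} gives
\[
\int_0^1\sum_{n\ge0}\|u_n\|^t\,dy=O(|\bnu|^t).
\]
In case i) take $t=t_*-\delta/2$. Markov's inequality gives the upper bound, and
$\|u_n\|\to0$ almost everywhere. In case ii) there is $t<0$ with $p(t)<0$, so
$\|u_n\|\to\infty$ almost everywhere.

For the lower bound in i), note that $p'(t_*)>0$ and let $0<a<p'(t_*)$. The
G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives
\[
\Leb\{g^{(n)}>e^{an}\}\ge e^{-nt_*p'(t_*)-o(n)}.
\]
Let $c$ be the constant implicit in \eqref{Eq:Hn} and take
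$n=\lceil\log(1/|\bnu|)/(a-c\eta)\rceil$. On the preimage of this set under $H_n$ we
have $\|u_n\|\ge1$, so
$\Leb\Esc_\eta(\bnu)\ge e^{-n(t_*p'(t_*)+c\eta)-o(n)}$. This is at least
$|\bnu|^{t_*+\delta}$ if $a$ is close to $p'(t_*)$ and $\eta$ and $|\bnu|$ are small.
\end{proof}

\section{Limits of the criterion}\label{Sec:limits}

\subsection{Zero exponents and large supports}
\begin{example}
A zero split exponent decides nothing. Let $f(x)=2x$ and $h(x,y)=\phi(y-x)$, with
$\phi(v)=v/2+cv^3$ near $0$. Then $g\equiv1$. On a short arc supporting $\mu$ we have
$F_\mu'(x)=1-6c\int(y-x)^2d\mu(y)$. So a small width $\sigma$ decreases by at least
$c\sigma^3/2$ if $c>0$, and increases by at least $|c|\sigma^3/2$ if $c<0$.
\end{example}

\begin{example}
Small width cannot be replaced by small Wasserstein distance. Let $f(x)=3x$ and let
$\phi$ be odd with $\phi'(0)=1$, so that $g\equiv0$. Since $\phi(1/2)=0$, the state
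$(1-q)\delta_x+q\delta_{x+1/2}$ is mapped to $(1-q)\delta_{3x}+q\delta_{3x+1/2}$. It
never synchronizes, for any $x$ and any $q\in(0,1)$.
\end{example}

\subsection{Irregular orbits}
\begin{proposition}\label{Prop:irregular}
There is a $C^\infty$ network of four clusters, for which $G$ is a diffeomorphism,
with a nonempty open set $E$ and a number $\eta>0$ such that
\begin{itemize}
\item[i)] $\sup\{|g_i(G^k\bx)|:\bx\in E,\ k\ge0,\ 1\le i\le4\}<1$;
\item[ii)] $\Leb(E\setminus\Esc_\eta(\bnu))=0$ for every shape with
$\sigma_1=\sigma_2=0$ and $\sigma_3,\sigma_4>0$.
\end{itemize}
In particular, regularity cannot be removed from Theorem \ref{Thm:stable}.
\end{proposition}

\begin{proposition}\label{Prop:phase}
There is a $C^\infty$ network of three clusters, for which $G$ is a diffeomorphism,
with a compact invariant set $X$ that satisfies {\rm(U1)} and {\rm(U2)} and has the
following property. There are states $\bmu$ of arbitrarily small width, with centre
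in $X$, such that $d_W(\mc F^n\bmu,\delta_{G^n\bz})\not\to0$ for every $\bz\in X$.
\end{proposition}

Both examples use an attracting heteroclinic cycle, as in Bowen's well-known example
\cite{Ta}; see \cite{OY} for the failure of Lyapunov exponents to exist near such
cycles. The variance of a slowly contracting cluster pushes the orbit across the cycle
in the first example and away from it in the second.

We rescale the circle to have length $20$ and take $f_i=\mathrm{id}$. Let $\zeta$ be
smooth with $0\le\zeta\le1/5$, $\zeta=0$ on $[-1,1]$ and $\zeta(\pm2)=1/5$. For a state
supported in $[-3,3]^4$, let $\bar\mu_i$ be the mean of $\mu_i$, and put
$\mathsf e=\int y^2d\mu_3$ and $Z=\int\zeta\,d\mu_1+\int\zeta\,d\mu_2$. For
$x\in[-3,3]$ set
\begin{align*}
F_{\bmu,1}(x)-x&=(\bar\mu_1-x)+t(4-x^2)\big[(1-x^2)(x/4-\bar\mu_2)\pm\mathsf ex\big],\\
F_{\bmu,2}(x)-x&=(\bar\mu_2-x)+t(4-x^2)\big[(1-x^2)(x/4+\bar\mu_1)\pm\mathsf ex\big],\\
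F_{\bmu,3}(x)-x&=(1-\gamma)(\bar\mu_3-x)-\bar\mu_3/2,\\
F_{\bmu,4}(x)-x&=(Z-1/10)x-\bar\mu_4/2 .
\end{align*}
We first fix $t>0$ small and then $\gamma<1$ close to $1$.

To extend these formulas to the circle, take a smooth $20$-periodic function $\psi$
with $\psi(x)=x$ on $[-6,6]$ and $\psi'\le1$. On the right-hand sides, read
$\bar\mu_i-x$ as $\int\psi(y-x)\,d\mu_i(y)$, and replace every other occurrence of $x$
or of an integration variable by its image under $\psi$. This defines smooth functions
$h_{ij}$. The map $G$ is triangular in the variables $x_3$, $(x_1,x_2)$, $x_4$ and is a
diffeomorphism in each, so it is a diffeomorphism. Everywhere $g_1,g_2=O(t)$ and
$g_3=\gamma$, and $g_4=9/10+Z$ on $[-3,3]^4$.

Suppose that $\sigma_1=\sigma_2=0$, $\sigma_3\le1$ and $|y_3|\le1$. At time $n$,
\[
\mathsf e=\mathsf e_n=4^{-n}y_3^2+\gamma^{2n}\Var(\nu_3)\le2 ,
\]
and the positions $(x_1,x_2)\in[-2,2]^2$ of the first two clusters move to
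\begin{equation}\label{Eq:planar}
x_i'=x_i+t\,b(x_i)W_i\pm t\,\mathsf e_nx_i(4-x_i^2),
\end{equation}
where $b(x)=(1-x^2)(4-x^2)$, $W_1=x_1/4-x_2$ and $W_2=x_2/4+x_1$. These planar maps are
diffeomorphisms of $[-2,2]^2$ that are $C^1$-close to the identity, and $x_i'$ is
increasing in $x_i$. They commute with the rotation by a right angle. For $\mathsf e=0$
the corners of the square $\Sigma=(-1,1)^2$ are saddles, at which the derivative is
diagonal with entries $1+9t/2$ and $1-15t/2$. Define
\[
\ell(x)=\int_0^x\frac{s\,ds}{b(s)}=\frac16\log\frac{4-x^2}{4(1-x^2)},\qquad
H=\ell(x_1)+\ell(x_2)\quad\text{on }\Sigma .
\]

\begin{lemma}\label{Lem:planar}
Consider \eqref{Eq:planar} with the plus sign, allowing $\mathsf e_n\equiv0$.
\begin{itemize}
\item[a)] If an orbit stays in $\Sigma\setminus\{0\}$, then $H\ge tn/8-O(1)$ at time $n$.
\item[b)] If one of the coordinates satisfies $|x_i|\ge3/4$ from some time on, the orbit
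converges to a point of $\{\pm1,\pm2\}^2$.
\item[c)] If $|x_i|\ge1$ at some time, then this holds at all later times.
\end{itemize}
\end{lemma}
\begin{proof}
a) Since $\ell$ is convex, the increment of $H$ is at least
\[
\sum_i\ell'(x_i)(x_i'-x_i)\ge t(x_1W_1+x_2W_2)=t(x_1^2+x_2^2)/4 .
\]
So $H$ increases, the orbit stays away from the origin, and $H\to\infty$. Eventually
$x_1^2+x_2^2\ge1/2$, and the claim follows.

b) By symmetry take $i=1$. Then $W_2$ eventually has constant sign and $|W_2|\ge1/4$.
Let $U$ be a primitive of $b$ multiplied by this sign. By Taylor's formula,
\[
U(x_2')-U(x_2)\ge t\,b(x_2)^2/8-O(\mathsf e_n).
\]
Since $\sum\mathsf e_n<\infty$, we get $b(x_2)\to0$. The increments of $x_2$ then tend to
zero, so $x_2$ converges to a zero of $b$. Now exchange the roles of the coordinates.

c) The coordinate $x_i'$ is increasing in $x_i$, is at least $1$ at $x_i=1$, and is at
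most $-1$ at $x_i=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:irregular}]
Take the plus sign, $\eta=1$, and
\[
E=\{0<\max(|x_1|,|x_2|)<1/2,\ |x_3|<1,\ |x_4|<1\}.
\]
Let $d_n$ denote the value at time $n$ of $1-|x_i|$, for $i=1$ or $2$.

Along an orbit of $G$ starting in $E$ we have $\mathsf e_n\le4^{-n}$. As long as
$d_n>0$, we get $d_{n+1}\ge(1-O(t))d_n-O(t4^{-n})$. By induction $d_n\ge2^{-n-1}$. So
$(x_1,x_2)$ stays in $\Sigma$, where $Z=0$, and i) follows.

For ii) we may assume that $|\bnu|\le1$. Let $\by\in E$ and suppose that the planar
orbit stays in $\Sigma$. If $|x_i|\ge1/2$ at time $n$, then
$0<d_{n+1}\le2d_n-t\mathsf e_n$. So in every case
$d_n\ge t\mathsf e_n/2\ge t\gamma^{2n}\Var(\nu_3)/2$. This gives
$H\le\frac23n\log(1/\gamma)+O(1)$, which contradicts Lemma \ref{Lem:planar} a) once
$\log(1/\gamma)<t/6$. The orbit therefore leaves $\Sigma$, and by b) and c) it converges
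to a point of $\{\pm1,\pm2\}^2$.

For fixed $y_3$, the initial points whose orbit converges to a corner of $\Sigma$ form a
null set. Indeed, the maps \eqref{Eq:planar} converge in $C^1$ to the map with
$\mathsf e=0$. So, at large times and in a small neighbourhood of the corner, a
difference of two orbits whose unstable component is at least as large as its stable
component keeps this property and grows exponentially. Hence, for large $n$, the time-$n$
positions of the orbits that stay in the neighbourhood from time $n$ on lie on a
Lipschitz graph. Its preimage at time $0$ is null, and we take the union over $n$.

Thus for almost every $\by\in E$ one of the first two coordinates tends to $\pm2$, and
$\lim Z\ge1/5$. As long as cluster $4$ has width at most $1$, its mean is multiplied by
$2/5+Z\le4/5$, so its support stays in $[-2,2]$, and its width is multiplied by $9/10+Z$.
The limit of this factor is at least $11/10$, so the width eventually exceeds $1$.
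\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:phase}]
Delete cluster $4$, take the minus sign, and let $X=\T^2\times\{0\}$. Near $X$ the map
$G$ halves the distance to $X$, and $|g_i|\le\gamma$ for all $i$. So (U1) and (U2) hold.
Take $\bmu=[\by,\bnu]$ with $(y_1,y_2)\in\Sigma\setminus\{0\}$, $y_3=0$,
$\sigma_1=\sigma_2=0$ and $0<\sigma_3\le1/4$.

By monotonicity, the perturbed planar orbit stays in $\Sigma$ and satisfies
$1-|x_i|\ge3t\mathsf e_{n-1}$ at time $n$. In a small fixed neighbourhood of a corner, the
quantity $1-|x_i|$ for the unstable coordinate is multiplied by at least $1+4t$ at each
step. So if the orbit is in this neighbourhood at time $n$, it leaves within
\begin{equation}\label{Eq:sojourn}
\frac{2\log(1/\gamma)}{\log(1+4t)}\,n+O(1)
\end{equation}
steps. The orbit does not converge to the origin. Indeed, the maps \eqref{Eq:planar} are
injective and fix the origin, and since $\mathsf e_n\le1/8$ their derivatives there expand
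Euclidean lengths by at least $1+t/2$.

Suppose that the perturbed orbit is asymptotic to an orbit of $G$ in $X$. The latter
eventually lies in $[-2,2]^2\setminus\{0\}$ and obeys \eqref{Eq:planar} with
$\mathsf e_n\equiv0$. It does not converge to a corner, by \eqref{Eq:sojourn}, and it
cannot converge to a point outside $\overline\Sigma$. By Lemma \ref{Lem:planar} it
therefore stays in $\Sigma$, satisfies $H\ge tn/8-O(1)$, and has no coordinate whose
modulus tends to $1$.

It follows that $\ell(x_1)-\ell(x_2)$ changes sign infinitely often along this orbit.
Each $\ell(x_i)$ changes by $O(t)$ per step, so at such a time $n$ both are at least
$tn/16-O(1)$. Both then remain at least $tn/32-O(1)$ for the next $cn$ steps, where $c>0$
does not depend on $\gamma$. For large $n$ the orbit of $G$, and with it the perturbed
orbit, stays arbitrarily close to one corner during these steps. This contradicts
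\eqref{Eq:sojourn} when $\gamma$ is close enough to $1$.
\end{proof}

\begin{thebibliography}{OAKSY94}

\bibitem[ABS96]{ABS} P. Ashwin, J. Buescu and I. Stewart, \emph{From attractor to chaotic
saddle: a tale of transverse instability}, Nonlinearity 9 (1996), 703--737.

\bibitem[AT26]{AT} M. Ahmad and M. Tanzi, \emph{Observable Lyapunov exponents for globally
coupled maps in the mean-field limit}, arXiv:2609.27484.

\bibitem[AYYK92]{AYYK} J. C. Alexander, J. A. Yorke, Z. You and I. Kan, \emph{Riddled
basins}, Int. J. Bifurcation and Chaos 2 (1992), 795--813.

\bibitem[BKST18]{BKST} P. B\'alint, G. Keller, F. M. S\'elley and I. P. T\'oth,
\emph{Synchronization versus stability of the invariant distribution for a class of
globally coupled maps}, Nonlinearity 31 (2018), 3770--3793.

\bibitem[BR75]{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows},
Invent. Math. 29 (1975), 181--202.

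\bibitem[BY17]{BY} A. Blumenthal and L.-S. Young, \emph{Absolute continuity of stable
foliations for mappings of Banach spaces}, Comm. Math. Phys. 354 (2017); arXiv:1606.07018.

\bibitem[CGT24a]{CGT1} R. Castorrini, S. Galatolo and M. Tanzi, \emph{The differential of
self-consistent transfer operators and the local convergence to equilibrium of mean field
strongly coupled dynamical systems}, arXiv:2407.09314.

\bibitem[CGT24b]{CGT2} R. Castorrini, S. Galatolo and M. Tanzi, \emph{Stability of fixed
points for nonlinear selfconsistent transfer operators via cone contractions},
arXiv:2408.08745.

\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and
applications}, 2nd ed., Springer, 1998.

\bibitem[Kan90]{Kan} K. Kaneko, \emph{Clustering, coding, switching, hierarchical ordering,
and control in a network of chaotic elements}, Physica D 41 (1990), 137--172.

\bibitem[Kel14]{Kel} G. Keller, \emph{Stability index for chaotically driven concave maps},
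J. London Math. Soc. 89 (2014), 603--622.

\bibitem[KH95]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of
dynamical systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University
Press, 1995.

\bibitem[OAKSY94]{OAKSY} E. Ott, J. C. Alexander, I. Kan, J. C. Sommerer and J. A. Yorke,
\emph{The transition to chaotic attractors with riddled basins}, Physica D 76 (1994),
384--410.

\bibitem[OY08]{OY} W. Ott and J. A. Yorke, \emph{When Lyapunov exponents fail to exist},
Phys. Rev. E 78 (2008), 056203.

\bibitem[PS89]{PS} C. Pugh and M. Shub, \emph{Ergodic attractors}, Trans. Amer. Math. Soc.
312 (1989), 1--54.

\bibitem[Rue04]{R} D. Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University
Press, 2004.

\bibitem[SB16]{SB} F. S\'elley and P. B\'alint, \emph{Mean-field coupling of identical
expanding circle maps}, J. Stat. Phys. 164 (2016), 858--889.

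\bibitem[ST22]{ST} F. M. S\'elley and M. Tanzi, \emph{Synchronization for networks of
globally coupled maps in the thermodynamic limit}, J. Stat. Phys. 189 (2022);
arXiv:2110.05618. Statement numbers refer to the arXiv version.

\bibitem[Tak94]{Ta} F. Takens, \emph{Heteroclinic attractors: time averages and moduli of
topological conjugacy}, Bol. Soc. Brasil. Mat. 25 (1994), 107--120.

\bibitem[Tan23]{T} M. Tanzi, \emph{Mean-field coupled systems and self-consistent transfer
operators: a review}, Boll. Unione Mat. Ital. 16 (2023); arXiv:2211.11245.

\end{thebibliography}
\end{document}
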